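# Recoil limit of radiation trapping for quasi-resonant scatterers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a time-dependent transport equation for quasi-resonant light in a dilute thermal gas with quantized atomic motion. It contains the equation of Pierrat, Grémaud and Delande as its infinite-mass limit and remains valid below the recoil temperature. We analyze it without any Fokker-Planck or diffusion approximation. In the absence of recoil, the decay time $\tau$ of the emitted flux grows without bound with the optical thickness $b$. With recoil, we prove that
$$\Gamma\tau\le 3+\frac{2k_BT}{E_r}\left(1+\sqrt{\frac{\pi k_BT}{\hbar\Gamma}}\right)^2$$
for every cloud and every temperature, where $\Gamma$ is the linewidth and $E_r$ the recoil energy. As $b\to\infty$, $\tau$ tends to a shape-independent limit, for which we give an exact equation and two-sided bounds. We also obtain the limiting escape-time distribution and spectrum for a source inside a thick cloud.

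## I. Introduction

Resonant light can remain in an atomic gas for much longer than the lifetime $\Gamma^{-1}$ of the excited state. In hot vapors, this trapping is described by Holstein's theory, which assumes complete frequency redistribution [1]. In cold gases each scattering event changes the frequency only slightly, but experiments show that the accumulated change limits the trapping [2,3].

Pierrat, Grémaud and Delande [4] derived a transport equation for this regime, including the Doppler effect and the resonant time delay. They found numerically that the decay time keeps increasing with the optical thickness $b$, following neither the quadratic law of pinned atoms nor Holstein's law. They neglected recoil because the recoil velocity is small compared with the thermal velocity $\bar v$.

A rough estimate shows that this criterion is insufficient. Let $k$ be the wave number, $M$ the atomic mass and $E_r=\hbar\omega_r=\hbar^2k^2/2M$. After $N$ events, the Doppler spread is of order $\sqrt N k\bar v$, whereas the recoil shift is $2N\omega_r$. The spread reaches $\Gamma$ at $N=(\Gamma/k\bar v)^2$, and at that point
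$$\frac{2N\omega_r}{\Gamma}=\frac{\hbar\Gamma}{k_BT}.\tag{1}$$
This ratio is 3.3 for the rubidium parameters of Ref. [4]. Near or below the Doppler temperature, recoil therefore matters as soon as the Doppler effect does.

Thermal motion has since been studied in the fluorescence and collective response of cold clouds [3,5,6], and quantized motion has been treated for two scatterers [7]. The closest analytical work concerns astrophysical lines with partial redistribution [8]. Without recoil, the mean number of scattering events there is linear in $b$ [9]. The recoil shift, its effect on thermalization and its relation to detailed balance are well known [10–12]. For finite clouds with recoil, the most recent results are approximate stationary solutions of a Fokker-Planck equation [13] and fitting formulas for the spectrum [14].

The present work adds quantized motion to the retarded transport equation and solves the long-time problem for the resulting integral equation. We show that recoil imposes the ceiling
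$$\Gamma\tau\le 3+\frac{2k_BT}{E_r}\left(1+\sqrt{\frac{\pi k_BT}{\hbar\Gamma}}\right)^2,\tag{2}$$
whatever the size, shape and density profile of the cloud, and we determine the best possible ceiling. To our knowledge, no bound of this kind has been established before.

As in Ref. [4], we consider two-level atoms, scalar waves and a dilute gas, $\rho k^{-3}\ll1$. The light is weak enough to leave the Maxwell distribution $g(\mathbf v)$ unchanged, with $\bar v^2=k_BT/M$ per component. The gas is nondegenerate, but the de Broglie wavelength may exceed the optical wavelength. The transport equation is derived in the ladder approximation, and all subsequent results are proved for that equation. We write
$$\sigma=k\bar v,\quad \beta=\frac{\hbar}{k_BT},\quad \epsilon=\frac{2\sigma}{\Gamma},\quad \theta=\frac{\beta\Gamma}{2},\quad \eta=\frac{E_r}{k_BT},\tag{3}$$
so that $\beta^2\sigma^2=\epsilon^2\theta^2=2\eta$.

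Sections II and III derive the transport equation. Section IV expresses its solution through a reversible random walk. Section V establishes the ceiling and the escape law of thick clouds. Technical estimates are given in the appendices.

## II. Dyson and Bethe-Salpeter equations for recoiling scatterers

### A. Scattering operator

We measure frequencies from the recoil-shifted resonance, $\nu=\omega-\omega_0-\omega_r$. An atom in the momentum eigenstate $M\mathbf v$ absorbs a photon of direction $\mathbf u'$ and frequency $\nu'$. The excited atom has velocity $\mathbf V=\mathbf v+\hbar k\mathbf u'/M$ and emits a photon $(\mathbf u,\nu)$. The energy mismatch $\hbar\Delta$ of the intermediate state and overall energy conservation are given by
$$\Delta=\nu'-k\mathbf u'\cdot\mathbf v,\qquad \nu-\nu'=k(\mathbf u-\mathbf u')\cdot\mathbf V.\tag{4}$$
Momentum conservation selects a single intermediate state, so the amplitude is the usual resonant one,
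$$t(\Delta)=\frac{4\pi}{k}\,\frac{\Gamma/2}{\Delta+i\Gamma/2}.\tag{5}$$
No expansion in the recoil is involved.

### B. Dyson equation

Only forward scattering leaves the atomic state unchanged and contributes to the average field. To first order in the density, the average Green function at wave vector $\mathbf k$ is $G=[\omega^2/c^2-\mathbf k^2-\Sigma]^{-1}$, with the mass operator
$$\Sigma(\nu)=\rho\int t(\nu-k\mathbf u\cdot\mathbf v)\,g(\mathbf v)\,d^3v.\tag{6}$$

### C. Bethe-Salpeter equation

Consider the correlation between the field at $(\mathbf k+\mathbf q/2,\omega+\Omega/2)$ and the conjugate field at $(\mathbf k-\mathbf q/2,\omega-\Omega/2)$. In the ladder approximation both are scattered by the same atom. Its thermal state is diagonal in momentum and its final state is traced out. The two amplitudes thus have the same initial and final atomic momenta, and undergo the same frequency shift (4).

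They differ through the intermediate momenta $M\mathbf V\pm\hbar\mathbf q/2$, which give the mismatches
$$\Delta\pm\frac{\Omega-\mathbf q\cdot\mathbf V}{2}-\frac{\hbar q^2}{8M}.$$
As in Ref. [4], we drop the terms in $\mathbf q$, since an atom travels much less than a mean free path during $\Gamma^{-1}$. The vertex is then
$$U=2\pi\rho\int t\!\left(\Delta+\tfrac\Omega2\right)t^*\!\left(\Delta-\tfrac\Omega2\right)\delta\big[\nu-\nu'-k(\mathbf u-\mathbf u')\cdot\mathbf V\big]\,g(\mathbf v)\,d^3v.\tag{7}$$

## III. Transport equation

The field correlation $\mathcal C$ obeys $\mathcal C=G_+G_-^*\int U\mathcal C\,d^3k'\,d\omega'/(2\pi)^4$ plus a source term. Following Ref. [4], we multiply this equation by
$$\frac{i}{2k}\left(\frac1{G_-^*}-\frac1{G_+}\right)=-\frac{i\Omega}{c}+i\mathbf u\cdot\mathbf q+\frac{i}{2k}(\Sigma_+-\Sigma_-^*)$$
and use the on-shell form $G_+-G_-^*\simeq-2\pi i\,\delta(\omega^2/c^2-\mathbf k^2)$. The specific intensity $I$ is the on-shell amplitude of $\mathcal C$.

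Let $s=-i\Omega$ be the Laplace variable and $\ell_0=k^2/4\pi\rho$ the resonant mean free path of pinned atoms. Define
$$a=\frac{\Gamma+s}{2},\qquad z=\frac{\Gamma}{\Gamma+s},\qquad \mathcal L_a(\Delta)=\frac{a/\pi}{\Delta^2+a^2}.$$
With $t_\pm=t(\Delta\pm\Omega/2)$, Eq. (5) gives
$$\frac{i\rho}{2k}(t_+-t_-^*)=\frac{\pi\Gamma}{2\ell_0}\mathcal L_a(\Delta),\qquad \frac{\rho}{4\pi}t_+t_-^*=z\,\frac{\pi\Gamma}{2\ell_0}\mathcal L_a(\Delta).\tag{8}$$
We obtain the transport equation
$$\left[\frac sc+\mathbf u\cdot\nabla+\kappa_a(\nu)\right]I(\mathbf r,\mathbf u,\nu,s)=Q+z\frac{\pi\Gamma}{2\ell_0}\int\frac{d\mathbf u'}{4\pi}\int d^3v\,g(\mathbf v)\,\mathcal L_a(\Delta)\,I(\mathbf r,\mathbf u',\nu',s).\tag{9}$$
Here $Q$ is the source, $\nu'$ and $\Delta$ are fixed by Eq. (4), and
$$\kappa_a=\frac{\pi\Gamma}{2\ell_0}\phi_a,\qquad \phi_a(\nu)=\int\mathcal L_a(\nu-k\mathbf u\cdot\mathbf v)\,g(\mathbf v)\,d^3v.\tag{10}$$

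For $M\to\infty$ at fixed $\bar v$, one has $\mathbf V=\mathbf v$ and Eq. (9) becomes the transport equation of Ref. [4]. For real $s>-\Gamma$, it has the form of a stationary transfer equation with linewidth $\Gamma+s$ and albedo $z$. This is what allows us to treat the time delay exactly.

## IV. Random-walk solution

### A. Outgoing flux

By a cloud we mean a density profile with bounded column density, or a slab of finite optical thickness, at uniform temperature. The source is a Gaussian pulse of unit photon number, rms duration $t_p$ and normalized spectrum $\chi(\nu)$. It may be launched inside or outside the cloud. As in the long-time analysis of Ref. [4], we neglect the vacuum transit time $(c\to\infty)$. Section V C bounds its effect.

Let $F(t)$ be the outgoing flux, integrated over positions, directions and frequencies. Expand Eq. (9) in orders of scattering, and fix the directions, flight lengths and atomic velocities along one path. By Eq. (4), all frequency shifts are then fixed. The weight of the path factorizes as $H(\nu+\Omega/2)H^*(\nu-\Omega/2)$. The function $H$ is the product of the pulse amplitude, the amplitudes (5) and the factors $e^{-il\Sigma/2k}$ for flights of length $l$.

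After integration over $\nu$, the path contributes $|\tilde H(t)|^2$ to the flux, where $\tilde H$ is the Fourier transform of $H$. Hence $F(t)\ge0$.

Moreover, $H$ is analytic for $\operatorname{Im}\nu>-\Gamma/2$ and has Gaussian decay in horizontal strips. For real $s>-\Gamma$, Plancherel's theorem gives
$$\int e^{-st}|\tilde H(t)|^2dt=\int|H(\nu+is/2)|^2\frac{d\nu}{2\pi}.$$
The right side is the weight of the path in Eq. (9) at this real $s$. All terms are nonnegative, so they can be summed whether or not the sum converges:
$$\hat F(s)=\int e^{-st}F(t)\,dt=e^{s^2t_p^2/2}\;\mathbb E_a\big[z^N\big],\qquad s>-\Gamma.\tag{11}$$

Here $N$ is the number of scattering events before escape in the following walk.

1. The initial frequency $\nu_0$ has density $\chi$.
2. Flight $j$, with direction $\mathbf u_j$ and frequency $\nu_j$, has extinction coefficient $\kappa_a(\nu_j)$.
3. At its end, $\mathbf v$ is drawn with density $g(\mathbf v)\mathcal L_a(\nu_j-k\mathbf u_j\cdot\mathbf v)/\phi_a(\nu_j)$.
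4. The direction $\mathbf u_{j+1}$ is drawn uniformly, and $\nu_{j+1}$ follows from Eq. (4).

The frequencies form a Markov chain that does not depend on the cloud, and we continue it after escape. Its mean jump, obtained by Gaussian integration by parts, is
$$\mathbb E_a[\nu_{j+1}-\nu_j\,|\,\nu_j]=\sigma^2\frac{\phi_a'(\nu_j)}{\phi_a(\nu_j)}-2\omega_r.\tag{12}$$
The first term pulls the photon toward resonance and vanishes in the wings. The recoil term persists there.

### B. Detailed balance

Let $Ph(\nu)=\mathbb E_a[h(\nu_1)|\nu_0=\nu]$. We use the scalar product
$$(h_1,h_2)=\int h_1h_2\,w\,d\nu,\qquad w(\nu)=e^{-\beta\nu-\eta}\phi_a(\nu).$$
Equation (4) can be written $\nu'=\Delta-2\omega_r+k\mathbf u'\cdot\mathbf V$ and $\nu=\Delta-2\omega_r+k\mathbf u\cdot\mathbf V$. Since $g(\mathbf v)=g(\mathbf V)e^{\beta k\mathbf u'\cdot\mathbf V-\eta}$, we have
$$e^{-\beta\nu'-\eta}g(\mathbf v)=e^{-\beta\Delta}g(\mathbf V).\tag{13}$$
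Changing variables from $(\nu',\mathbf v)$ to $(\Delta,\mathbf V)$ gives
$$(h_1,Ph_2)=\int d\Delta\,m(\Delta)\,\big\langle h_1(\Delta-2\omega_r+X')\,h_2(\Delta-2\omega_r+X)\big\rangle,\tag{14}$$
where $m(\Delta)=e^{-\beta\Delta}\mathcal L_a(\Delta)$. The variables $X=k\mathbf u\cdot\mathbf V$ and $X'=k\mathbf u'\cdot\mathbf V$ are centered Gaussians of variance $\sigma^2$. Their correlation coefficient $\mu=\mathbf u\cdot\mathbf u'$ is averaged uniformly over $[-1,1]$.

Equation (14) shows that $P$ is self-adjoint, which is the detailed balance property known in the stationary theory [12]. Let $\lambda(a)\le1$ be its norm. Since $\chi$ is Gaussian, $\|\chi/w\|$ is finite, and
$$\mathbb E_a[h(\nu_n)]=(\chi/w,P^nh)\le\|\chi/w\|\,\|h\|\,\lambda^n.\tag{15}$$

## V. Temporal and spectral behavior at long times

### A. Modal approach

We first bound $\lambda$. Hermite expansions of redistribution functions are classical [8]. Here we combine one with a weighted Hardy inequality, which controls all its orders at once.

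Let $f(\Delta)=\langle h(\Delta-2\omega_r+X)\rangle$. The coefficient of $h(\Delta-2\omega_r+X)$ on the $n$th normalized Hermite polynomial in $X/\sigma$ is $\sigma^nf^{(n)}(\Delta)/\sqrt{n!}$. By Mehler's formula, the polynomials of degrees $n$ in $X/\sigma$ and $n'$ in $X'/\sigma$ have mean product $\mu^n\delta_{nn'}$. The average of $\mu^n$ is $1/(n+1)$ for even $n$ and zero for odd $n$. Therefore
$$\|h\|^2=\sum_{n\ge0}A_n,\qquad (h,Ph)=\sum_{j\ge0}\frac{A_{2j}}{2j+1},\qquad A_n=\frac{\sigma^{2n}}{n!}\int m\,[f^{(n)}]^2d\Delta.\tag{16}$$
In particular $P$ is nonnegative, and $\lambda$ is the supremum of $(h,Ph)/\|h\|^2$.

Define the Hardy constant
$$K(\theta)=\inf_f\frac{\int W f'^2\,dx}{\int W f^2\,dx},\qquad W(x)=\frac{e^{-\theta x}}{1+x^2},\tag{17}$$
where both integrals are required to be finite. Appendix A shows that
$$\frac{4}{\theta^2}\le\frac1{K(\theta)}\le\frac4{\theta^2}\left(1+\sqrt{\frac{\pi}{2\theta}}\right)^2,\qquad K(\theta)\underset{\theta\to0}{\sim}\frac{\theta^3}{2\pi}.\tag{18}$$
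Applying the definition (17) to each $f^{(n)}$, with $x=\Delta/a$, gives
$$(n+1)A_{n+1}\ge\Lambda A_n,\qquad \Lambda=\Lambda(a)=\frac{\sigma^2}{a^2}K(\beta a).\tag{19}$$

Let $p_n=e^{-\Lambda}\Lambda^n/n!$. By Eq. (19), $A_n/p_n$ is nondecreasing. The sequence $A_n$ is thus a nonnegative combination of the truncated sequences $p_n\mathbf 1_{n\ge n_0}$, and it suffices to bound the quotient of the two sums in Eq. (16) for these.

For the sequence $p_n$, the pair of indices $(2j,2j+1)$ has the quotient $1/(2j+1+\Lambda)$, which decreases with $j$. Deleting the first pairs therefore lowers the total quotient. Restoring an odd term lowers it further, because that term enters only the denominator. The largest quotient is that of the full sequence,
$$\Phi(\Lambda)=\sum_j\frac{p_{2j}}{2j+1}=\frac{1-e^{-2\Lambda}}{2\Lambda}\le\frac{1}{1+\Lambda}.$$

For a bound in the other direction, take $h=e^{\beta\nu/2}$ on $Y^2\le\nu/a\le Y^2+Y$ and $h=0$ elsewhere. As $Y\to\infty$, the Lorentzian becomes constant across this interval. By dominated convergence in Eq. (14), the quotient tends to
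$$\frac{\langle e^{\beta(X+X')/2}\rangle}{\langle e^{\beta X}\rangle}=\frac12\int_{-1}^1e^{-\eta(1-\mu)/2}d\mu=\Phi(\eta/2).$$
We have proved that
$$\Phi(\eta/2)\le\lambda(a)\le\Phi(\Lambda)\le\frac1{1+\Lambda}<1.\tag{20}$$

A second lower bound on $\lambda$ follows from Eq. (16) applied to $h$ and to $h'$:
$$\|h\|^2-(h,Ph)\le\sum_n nA_n=\sigma^2\|h'\|^2.$$
The ratio $\phi_a/\mathcal L_a$ lies between $(1+\sigma^2/a^2)^{-1}$ and $1+\sigma^2/a^2$ (Appendix A). Replacing $w$ by $m$ and minimizing over $h$ gives
$$1-\lambda(a)\le(1+\sigma^2/a^2)^2\,\Lambda(a).\tag{21}$$

### B. Decay time of an arbitrary cloud

We define the decay time through the exponential tail of the flux,
$$\tau^{-1}=\sup\left\{\gamma\in[0,\Gamma):\int e^{\gamma t}F(t)\,dt<\infty\right\}.\tag{22}$$
This is the usual time constant whenever $F\propto e^{-t/\tau}$ at long times with $\tau\ge\Gamma^{-1}$.

Equations (11) and (15) lead us to compare $z\lambda$ with 1. Consider light scattered exactly $n$ times in an infinite uniform gas and then passed through a Gaussian filter of transmission $\mathcal G(\nu)$. The filter adds one analytic factor to $H$. By the argument of Sec. IV A, $z^n\mathbb E_a[\mathcal G(\nu_n)]$ is the Laplace transform of a nonnegative signal, up to a factor independent of $n$. Such a transform is log-convex in $s$.

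Its $n$th root tends to $z\lambda$, by Eq. (15) and by Eq. (B1) of Appendix B. Hence $\ln(z\lambda)$ is convex in $s$. By Eq. (20), it is negative at $s=0$ and tends to $+\infty$ as $s\to-\Gamma$. It therefore changes sign at exactly one point $s=-\gamma_\infty$ of $(-\Gamma,0)$, given by the dispersion relation
$$1-\frac{\gamma_\infty}{\Gamma}=\lambda\!\left(\frac{\Gamma-\gamma_\infty}{2}\right).\tag{23}$$
We write $\tau_\infty=1/\gamma_\infty$.

Now fix a cloud and take $s=-\gamma$ with $0\le\gamma<\gamma_\infty$, so that $z\lambda<1$. The indicator function of $\nu\ge-\nu_c$ has finite norm, so Eq. (15) gives
$$\operatorname{Prob}(\nu_j\ge-\nu_c)\le C(\nu_c)\,\lambda^j.\tag{24}$$

Photons far in the red wing escape easily. For $j\ge1$, consider the probability, given the history before the $j$th event, that $\nu_j<-\nu_c$ and that flight $j$ ends in another event. It is at most $\lambda/2$ if $\nu_c$ is large enough. For bounded column density, this follows from $\phi_a(\nu)\to0$. For a slab, one first sets aside a band of grazing directions of probability $\lambda/4$.

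If $N\ge n$, flights $1,\dots,n-1$ all end in scattering. Classify such paths by the last of these flights with $\nu_j\ge-\nu_c$, if there is one. This gives
$$\operatorname{Prob}(N\ge n)\le(\lambda/2)^{n-1}+\sum_{j=1}^{n-1}C\lambda^j(\lambda/2)^{n-1-j}\le C'\lambda^n.$$
Thus $N$ is finite with probability one and $\mathbb E_a[z^N]<\infty$. By Eq. (11), $F$ is a probability density and $\tau\le\tau_\infty$.

Conversely, let $\gamma_\infty<\gamma<\Gamma$, so that $z\lambda>1$. Appendix B shows that $\mathbb E_a[z^N]$ diverges as soon as the cloud contains a uniform ball of large enough optical thickness. We conclude that
$$\boxed{\;\tau\le\tau_\infty\ \text{ for every cloud},\qquad \lim_{b\to\infty}\tau=\tau_\infty.\;}\tag{25}$$
The limit holds for uniform clouds of any fixed shape and size $L=b\ell_0$. It includes the externally illuminated slab of Ref. [4].

Without recoil $(\beta=\omega_r=0)$, the constant function has finite norm and $\lambda=1$. Appendix B then gives $\tau\to\infty$, as observed in Ref. [4]. The saturation is entirely due to recoil.

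### C. Explicit bounds and limiting regimes

Put $y=\gamma_\infty/\Gamma$, so that $a=(1-y)\Gamma/2$ and $\lambda(a)=1-y$. Let $\Lambda_0=\Lambda(\Gamma/2)=\epsilon^2K(\theta)$. The ratio $(\Delta^2+\Gamma^2/4)/(\Delta^2+a^2)$ lies between 1 and $(1-y)^{-2}$, so
$$(1-y)^2\Lambda_0\le\Lambda(a)\le(1-y)^{-2}\Lambda_0.$$
Equation (20) then gives
$$y\ge(1-y)\Lambda(a)\ge(1-y)^3\Lambda_0\ge(1-3y)\Lambda_0.$$
Equation (21) gives $y\le(1+\epsilon^2)^2(1-y)^{-6}\Lambda_0$, where $1-y\ge\Phi(\eta/2)\ge e^{-\eta/2}$. Together these yield
$$\boxed{\;\frac{e^{-3\eta}}{(1+\epsilon^2)^2}\,\frac{1}{\epsilon^2K(\theta)}\;\le\;\Gamma\tau_\infty\;\le\;3+\frac1{\epsilon^2K(\theta)}.\;}\tag{26}$$

Equations (25) and (26) are our central result. They hold for all temperatures, masses and linewidths. Inserting Eq. (18) and $\epsilon^2\theta^2=2\eta$ proves Eq. (2).

The two sides of Eq. (26) become equivalent when $\epsilon,\eta\ll1$, which is the regime of a magneto-optical trap. In this regime,
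$$\Gamma\tau_\infty\simeq\begin{cases}2k_BT/E_r,& k_BT\ll\hbar\Gamma,\\[2pt] 2\pi(k_BT)^2/(E_r\hbar\Gamma),& k_BT\gg\hbar\Gamma.\end{cases}\tag{27}$$
The constants 2 and $\pi$ in Eq. (2) are therefore both optimal.

The parameters of Ref. [4], with the mass of $^{85}$Rb, are $\epsilon=0.040$, $\theta=1.65$ and $\eta=2.2\times10^{-3}$. The two sides of Eq. (26) then differ by less than 1.5%. Without evaluating $K$, Eq. (2) and the inequality $y\le\eta/2$ give
$$9\times10^2<\Gamma\tau_\infty<3.7\times10^3.$$

For a broad line, the limit is explicit at any ratio of temperature to recoil energy. If $\theta\to\infty$ at fixed $\eta$, then $\beta a\ge\theta e^{-\eta/2}\to\infty$, and $\Lambda(a)\to\eta/2$ by Eq. (18). The two $\Phi$ bounds in Eq. (20) merge, and
$$\Gamma\tau_\infty\to\frac{\eta}{\eta-1+e^{-\eta}}.\tag{28}$$

Finally, let $T\to0$ for a given atom. If $y$ stayed away from 1, $\Lambda(a)$ would diverge and Eq. (20) would force $\lambda=1-y\to0$, a contradiction. So $\tau\to\Gamma^{-1}$ for every cloud. The quadratic law of pinned atoms can thus describe only a transient in a gas at zero temperature.

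A finite speed of light hardly changes the ceiling. In a cloud of diameter $D$, each flight multiplies the weight in Eq. (11) by at most $e^{\gamma D/c}$. With $d=\Gamma D/c$ and now $y=\gamma/\Gamma$, convergence is guaranteed if $[1-y+(1-y)^3\Lambda_0](1-yd)>1$. This holds for $1/y>3+d+(1+d)/\Lambda_0$. The right side of Eq. (2) is therefore multiplied by at most $1+d$, which is about 1.001 for a rubidium cloud of 1 cm.

### D. Very thick clouds

The ceiling limits the storage of near-resonant light at all times. For the flux seen through a fixed Gaussian filter, Eq. (15) gives
$$\mathbb E_a[z^N\mathcal G(\nu_N)]\le\sum_nz^n\,\mathbb E_a[\mathcal G(\nu_n)]\le\frac{\|\chi/w\|\,\|\mathcal G\|}{1-z\lambda}.$$
For any $\gamma<\gamma_\infty$, the filtered light leaving after time $t$ is thus at most $C_\gamma e^{-\gamma t}$, with $C_\gamma$ independent of the cloud.

The unfiltered light can stay longer than $\tau_\infty$, because the exponential tail may start late. By Eq. (12), a photon in the red wing has $\nu_n\simeq-2\omega_rn$, so its mean free path is about $\ell_0(4\omega_rn/\Gamma)^2$. After $n$ events, the variance of each coordinate is about $\frac{2}{15}\ell_0^2(4\omega_r/\Gamma)^4n^5$. This equals $2L^2(n/\Gamma t_*)^5$, with
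$$t_*=\frac1\Gamma\,(15b^2)^{1/5}\left(\frac{\Gamma}{4\omega_r}\right)^{4/5}.\tag{29}$$
This estimate follows Fermi's age theory of neutron moderation [15], and Ref. [11] studies the related effect of recoil on the thermalization length.

Appendix C proves that the estimate gives the exact limit law of Eq. (9). Let the cloud be uniform and fill $L\mathcal D$, where $\mathcal D$ is a bounded convex domain or a slab. Place the source at an interior point $L\mathbf x_0$. Let $S(\xi)$ be the probability that Brownian motion with generator $\nabla^2$, started at $\mathbf x_0$, stays in $\mathcal D$ up to time $\xi$. Then, for any fixed atom and temperature and every $x>0$,
$$\boxed{\;\lim_{b\to\infty}\int_{xt_*}^\infty F(t)\,dt=S(x^5).\;}\tag{30}$$

For a source in the midplane of a slab of thickness $L$, the fraction of light still trapped at time $t$ is thus asymptotically
$$\frac4\pi\sum_{j\ge0}\frac{(-1)^j}{2j+1}\exp\left[-(2j+1)^2\pi^2\left(\frac{t}{t_*}\right)^5\right].\tag{31}$$
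The escape time scales as $b^{2/5}$ and does not depend on temperature.

Appendix C also gives the time-integrated spectrum. The fraction of light emitted at $\nu<-2\omega_r\Gamma t_*x$ tends to the same function $S(x^5)$. The symmetric double peak of Ref. [4] therefore disappears at large $b$, where all the light from an interior source leaves on the red side.

## VI. Conclusion

We have extended the transport equation for moving resonant scatterers to quantized motion, and treated its time delay and frequency redistribution exactly. Recoil replaces the unbounded growth of the decay time by saturation at a value $\tau_\infty$ that depends only on the atom and the temperature. This value is fixed by Eq. (23), bracketed by Eq. (26), and given in closed form by Eq. (28) for broad lines. It tends to the single-atom lifetime at zero temperature, so cooling cannot enhance trapping indefinitely.

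These statements concern incoherent transport. Subradiance [3] lies outside the ladder approximation and is not constrained by them. The law (30) is proved for an interior source, and we have not determined how fast the limits (25) and (30) are approached.

## Appendix A: Line profile and Hardy constant

*Line profile.* Take $a=1$ and write $\phi_a(x)=\langle\mathcal L_a(x-X)\rangle$. Jensen's inequality gives
$$\frac{\phi_a}{\mathcal L_a}\ge\frac{1+x^2}{1+x^2+\sigma^2}\ge\frac1{1+\sigma^2}.$$
With $p=1+x^2$ and $Z=X^2$,
$$\frac{\mathcal L_a(x-X)+\mathcal L_a(x+X)}{2\mathcal L_a(x)}=\frac{p(p+Z)}{(p-Z)^2+4Z}\le1+Z.$$
The inequality holds because
$$(1+Z)[(p-Z)^2+4Z]-p(p+Z)=Z\,[(p-Z)^2-3(p-Z)+4+2Z]\ge0.$$
Averaging over $X$ gives $\phi_a/\mathcal L_a\le1+\sigma^2$.

The inequality $1+|x|\le(1+|x-X|)(1+|X|)$ and dominated convergence also give
$$\frac{\mathcal L_a(\nu-X)}{\phi_a(\nu)}\le C(1+X^2),\qquad \left|\frac{\phi_a'}{\phi_a}\right|\le\frac{C}{1+|\nu|},\qquad \phi_a\underset{|\nu|\to\infty}{\sim}\frac{a}{\pi\nu^2}.\tag{A1}$$
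In units of $\Gamma$, these estimates are uniform for $a$ in any compact subset of $(0,\infty)$.

*Hardy constant.* Let both integrals in Eq. (17) be finite. Since $1/W$ is integrable at $-\infty$, so is $f'$, and $f$ has a limit there. The limit is zero because $W$ is not integrable. Hence $f(x)=\int_{-\infty}^xf'(x')\,dx'$.

The map $\sqrt Wf'\mapsto\sqrt Wf$ therefore has, for $\zeta=x-x'>0$, the kernel
$$e^{-\theta\zeta/2}\sqrt{\frac{1+x'^2}{1+x^2}}\le e^{-\theta\zeta/2}+\frac{\zeta e^{-\theta\zeta/2}}{\sqrt{1+x^2}}.$$
The first term is a convolution of norm $2/\theta$. The second has Hilbert-Schmidt norm $\sqrt{2\pi/\theta^3}$. Their sum bounds $K^{-1/2}$, which is the upper bound in Eq. (18).

The trial functions $e^{\theta x/2}\psi[(x-Y^2)/Y]$, with $\psi$ smooth and compactly supported, give $K\le\theta^2/4$ as $Y\to\infty$.

For small $\theta$, we use the standard trial function for Hardy inequalities [16], $f(x)=\int_{-\infty}^{\min(x,x_1)}dx'/W(x')$, with $x_1=-\theta^{-1/2}$. It gives
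$$\frac1K\ge\int_{-\infty}^{x_1}\frac{dx}{W}\int_{x_1}^\infty W\,dx\sim\frac{2}{\theta^3}\,\pi,$$
which matches the upper bound and completes Eq. (18).

## Appendix B: Long paths in a large cloud

Fix $a$ and $0<\lambda'<\lambda$. Since $P$ has a nonnegative kernel, there is a bounded $h\ge0$, supported in a compact interval $B$, with $(h,Ph)\ge\lambda'\|h\|^2$. Since $P$ is also a nonnegative operator, the spectral theorem and Jensen's inequality give $(h,P^nh)\ge\lambda'^n\|h\|^2$. A chain started from the probability density $\chi_B\propto hw$ thus satisfies
$$\operatorname{Prob}(\nu_n\in B)\ge c_1\lambda'^n.\tag{B1}$$
Here and below, the constants $c_i>0$ are independent of $n$. A Gaussian dominates a multiple of $\chi_B$, so Eq. (B1) also holds, with another constant, for a chain started from $\chi$.

We next confine such paths in space. Take a uniform gas and a scattering event at $\mathbf r$, with incoming frequency in $B$. At fixed scattering cosine $\mu$, the frequency jump contains an independent Gaussian term of variance $(1-\mu^2)\sigma^2$. Its density is therefore continuous and positive for $|\mu|\le0.9$. On these directions, the law of the outgoing photon dominates $c_2$ times the reference law, in which the direction is uniform and the frequency has density $\chi_B$.

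Under the reference law, follow $n+1$ flights. Require that the last one have frequency in $B$ and that their total length be at most $R$. For $R=R(n)$ large enough, this event has probability at least $c_1\lambda'^n/2$.

The event is rotation invariant. Conditioned on it, the initial direction and the total displacement $\mathbf d$ are each isotropic. Thus $\mathbf d$ lies within $60^\circ$ of $-\mathbf r$ with probability $1/4$, and $|\mu|>0.9$ with probability $1/10$. Under the true law, the event occurs with $\mathbf d$ in that cone with probability at least
$$\tfrac12c_1c_2\left(\tfrac14-\tfrac1{10}\right)\lambda'^n=c_3\lambda'^n.$$

In that case,
$$|\mathbf r+\mathbf d|^2\le|\mathbf r|^2+|\mathbf d|^2-|\mathbf r||\mathbf d|\le\max(|\mathbf r|,|\mathbf d|)^2.$$
A block of flights that starts within $R$ of the origin therefore ends within $R$ of it, and never leaves the ball of radius $2R$. It ends with an incoming frequency in $B$, so it can be repeated.

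If the cloud contains this uniform ball, the photon reaches an admissible starting state with positive probability. It then completes $j$ blocks with probability at least $(c_3\lambda'^n)^j$. When $z\lambda>1$, choose $\lambda'$ with $z\lambda'>1$, and then $n$ with $z^{n+1}c_3\lambda'^n>1$. Letting $j\to\infty$ shows that $\mathbb E_a[z^N]=\infty$.

## Appendix C: Limit law of the escape time

We measure frequencies in units of $\Gamma$ and set $n_*=\Gamma t_*$, so that $L$ is a constant times $\ell_0n_*^{5/2}$. Fix $\alpha\ge0$ and take $s=\alpha/t_*$. Then $a\to\Gamma/2$ as $b\to\infty$. All estimates below are uniform for $a\in[\Gamma/2,\Gamma]$.

*Frequency.* By Eq. (A1), the jumps have bounded conditional moments of every order. By Eq. (12), $\nu_n-\nu_0+2\omega_rn$ is the sum of a martingale of variance $O(n)$ and of $\sigma^2\sum_{j<n}(\phi_a'/\phi_a)(\nu_j)$. Equations (24) and (A1) imply $\mathbb E_a|(\phi_a'/\phi_a)(\nu_j)|\to0$. Doob's inequality then gives
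$$\mathbb E_a\max_{j\le n}|\nu_j+2\omega_rj|=o(n).\tag{C1}$$
All moments of $\nu_n/n$ are bounded, so $\nu_n/n\to-2\omega_r$ in every $L^p$ with $p<\infty$.

*Position.* Continue the walk in an infinite uniform gas. Flight $j$ has displacement $\mathbf u_je_j\ell(\nu_j)$, where $\ell=1/\kappa_a$ and the $e_j$ are independent exponential variables of mean 1. Flight 0 is negligible compared with $L$. For $1\le j\le Jn_*$, with $J$ fixed, we make two replacements.

First, replace $\ell(\nu_j)$ by $\ell(\nu_{j-1})$. Equation (A1) gives $|\ell'(\nu)|\le C\ell_0(1+|\nu|)$. The expected total error is $O(\ell_0\sum_jj)=O(\ell_0n_*^2)=o(L)$.

Second, replace $\ell(\nu_{j-1})$ by the deterministic length $\bar\ell_j=2\ell_0(2\omega_rj)^2/(\Gamma a)$. Since $\mathbf u_j$ is uniform and independent of the past, the accumulated error is a martingale. By Eq. (A1) and the $L^4$ convergence above, its $j$th increment has mean square $o(\ell_0^2j^4)$. By Doob's inequality, its maximum has mean square $o(\ell_0^2n_*^5)=o(L^2)$.

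What remains is the sum $\sum_{j\le n}\mathbf u_je_j\bar\ell_j$ of independent, centered, isotropic vectors. Each coordinate has variance
$$\tfrac23\sum_{j\le n}\bar\ell_j^2\sim2L^2(n/n_*)^5.$$
Lindeberg's condition holds because $\sum_j\bar\ell_j^4/L^4=O(1/n_*)$. Under this condition, partial sums of independent centered variables, parametrized by their variance, converge in law to Brownian motion in the uniform topology [17]. Hence the position after $xn_*$ flights, divided by $L$, converges as a process to the Brownian motion of Sec. V D at time $x^5$.

*Escape.* The cloud is convex, so escape occurs on the first flight that ends outside it. A Brownian path that reaches the boundary immediately crosses a supporting plane. Its exit time $\mathcal T$ is therefore almost surely a continuous functional of the path. It follows that $N/n_*\to\mathcal T^{1/5}$ in law, and Eq. (11) gives
$$\hat F(\alpha/t_*)=e^{\alpha^2t_p^2/2t_*^2}\;\mathbb E_a\left[(1+\alpha/n_*)^{-N}\right]\to\mathbb E\left[e^{-\alpha\mathcal T^{1/5}}\right].$$

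For all $s>0$, $\hat F(s)\le e^{s^2t_p^2/2}$. The mass of $F$ before time $-t$ is thus at most $e^{-t^2/2t_p^2}$, and negative times are negligible on the scale $t_*$. Since $F$ is a probability density, the continuity theorem for Laplace transforms proves Eq. (30).

At $s=0$, the law of $\nu_N$ is the time-integrated outgoing spectrum. Equation (C1) gives $-\nu_N/(2\omega_rn_*)\to\mathcal T^{1/5}$ in law, which is the spectral statement of Sec. V D.
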